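\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pol}{\mathcal{P}_k}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sn}[1]{|#1|_{\V}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{Sharp Convergence Rates for Radon Splines and Minimum-Norm ReLU Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract} Radon splines are the interpolants of least Radon-domain total variation. They include the 2-layer ReLU networks with weights of least norm.
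We determine how fast they converge.
Let $d\ge2$, let the activation be $\max(0,\cdot)^k$, and put $q_*=2d/(d+1)$.
For every $q\neq q_*$, the smallest worst-case $L_q$ error that $n$ samples allow on the native space has the exact order $n^{-k/d-1/\max(q,q_*)}$, and Radon splines attain it.
Independent random points are optimal for $q<q_*$. For $q>q_*$, they lose exactly a logarithmic factor in the sample size.
Then, for $d\ge 3$ and $q<q_*$, we bound the interpolation error for arbitrary data.
It follows that the same interpolants recover Lipschitz and H\"older functions at the optimal rate, and that their error on noisy data has the order of the noise level.
\end{abstract}

\section{Introduction}
The subject of this paper is the native space $\V$ of the Radon splines.
Up to polynomials, it consists of the superpositions of the ridges $\max(0,\langle\xi,\cdot\rangle-t)^k$ against finite measures.
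It was identified through the Radon transform in \cite{Ongie,PN21,Bartolucci} and constructed from Lizorkin distributions by Neumayer and Unser \cite{NU}.
On bounded domains, it is also known as the variation space or, for $k=1$, the Barron space of 2-layer networks \cite{SX23}.
The representer theorems in \cite{PN21,NU} show that interpolation with least norm in $\V$ is solved by networks with at most as many neurons as data points.
For $k=1$, this amounts to minimizing the sum of the squared weights of a ReLU network with a skip connection.

Representer theorems describe the form of a spline, but not its distance to the sampled function.
For polyharmonic splines, error estimates in terms of the fill distance go back to Duchon \cite{Duchon}.
For $\V$, no estimate of this kind can give an $L_2$ rate better than $n^{-(k+1/2)/d}$, because a ridge fits between two layers of a grid (Remark~\ref{rem:grid}).
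Statistical arguments avoid this curse of dimensionality, but the resulting $L_2$ rates are slower than $n^{-1/2}$ \cite{EMW,PN23}.
The sharp approximation and entropy bounds of Siegel and Xu \cite{SX24,Siegel} concern functions that are fully known, rather than sampled.
The question of the optimal recovery rate for Barron classes was raised by Binev, Bonito, DeVore, and Petrova \cite{BBDP}.
Voigtlaender \cite{Voigtlaender} answered it up to logarithms for the Fourier-analytic Barron spaces, which differ from $\V$, and asked whether random points are optimal for Barron spaces.
Minimum-norm interpolation in weighted variation spaces is also the subject of the recent preprint \cite{LSZ}. Its text was not available to us, so we make no comparison with it.

We answer both questions for $\V$.
Let $q_*=2d/(d+1)$ and $q\in[1,\infty]\setminus\{q_*\}$.
By Theorem~\ref{thm:main}, the worst-case $L_q$ error of Radon splines on the unit ball of $\V$ has the following exact orders, and no other reconstruction method does better.
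\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
 & $q<q_*$ & $q>q_*$\\ \hline
$n$ optimal points & $n^{-1/2-(2k+1)/(2d)}$ & $n^{-1/q-k/d}$\\
$n$ random points & $n^{-1/2-(2k+1)/(2d)}$ & $(n/\log n)^{-1/q-k/d}$
\end{tabular}
\end{center}
In particular, the optimal $L_2$ rate for ReLU networks is $n^{-1/2-1/d}$.
These are the rates that Krieg and Sonnleitner \cite{KS} found for Sobolev spaces, taken at smoothness $k+(d+1)/2$ and integrability $q_*$, although the elements of $\V$ have at most $k+1$ derivatives in general.

For random points, the proof splits the sample into two halves.
The first half serves to subtract local polynomials.
The remainder is a local average of derivatives of order $k$, and hence a mixture of indicator functions of half-spaces.
Its level sets can then be controlled by the second half.
To remove the logarithm, we superpose periodic point sets of all scales.
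The main step there is a decoupling lemma, proved with directional Lizorkin filters, which shows that distant peaks of the error consume disjoint parts of the norm.

Then, we turn to data that do not come from $\V$.
In one dimension, the minimizers are explicit.
This enabled Hanin \cite{Hanin} to prove optimal rates for Lipschitz targets, and Joshi, Vardi, and Srebro \cite{JVS} to prove that noise is overfitted in a tempered way in $L_q$ for $q<2$; see also \cite{KYS}.
Here, tempered means that the error neither vanishes nor diverges as $n\to\infty$ \cite{Mallinar}.
We obtain both conclusions in every dimension $d\ge3$, for every $k$ and $q<q_*$, without an explicit description of the minimizers.

Section~\ref{sec:prelim} fixes the setting.
The sampling inequalities for random points and the lower bounds are proved in Section~\ref{sec:sampling}.
Next, we construct optimal points in Section~\ref{sec:optimal}.
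The consequences for Radon splines are derived in Section~\ref{sec:splines}, and Section~\ref{sec:concl} lists what remains open.
Estimates of covering numbers and a Sobolev embedding are deferred to the appendices.

\section{Mathematical Preliminaries}\label{sec:prelim}
We fix integers $d\ge2$ and $k\ge1$ and set
\begin{equation}
m=k+1,\qquad q_*=\frac{2d}{d+1}\in(1,2),\qquad s=k+\frac{d+1}{2}=k+\frac{d}{q_*}.
\end{equation}
We write $\Pol$ for the polynomials of degree at most $k$, $B(z,r)$ for an open Euclidean ball, and $|E|$ for the Lebesgue measure of a set $E$.
Cubes are half-open and parallel to the axes.
For a finite set $X$, the norm $\|\cdot\|_{q,X}$ is the $L_q$ norm of the uniform probability measure on $X$.
The Fourier transform is $\widehat\varphi(\omega)=\int\varphi(x)\mathrm e^{-\mathrm j\langle\omega,x\rangle}\dint x$, and $H^s$ is the $L_2$-based Sobolev space on $\R^d$.
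By the Fourier-slice theorem, the Radon transform $\mathrm R\{\varphi\}(\cdot,\xi)$ of a Schwartz function has the one-dimensional Fourier transform $\omega\mapsto\widehat\varphi(\omega\xi)$.
If $\widehat\varphi$ vanishes near the origin, then $\varphi$ is a Lizorkin function, so that convolution with $\varphi$ annihilates all polynomials.

Let $\rho(u)=\max(0,u)^k/k!$. For $(t,\xi)\in\R\times\Sph$, we follow \cite{NU} and put
\[
\rho_{t,\xi}(x)=\rho(\langle\xi,x\rangle-t),\qquad p_{t,\xi}(x)=\max\{0,\min\{-t,1\}\}\,(\langle\xi,x\rangle-t)^k/k!.
\]
The difference $\rho_{t,\xi}-p_{t,\xi}$ and its gradient are bounded by $C(1+\|x\|)^k$, uniformly in $(t,\xi)$.
The native space $\V$ consists of the real functions
\begin{equation}\label{eq:rep}
f=p+\int_{\R\times\Sph}(\rho_{t,\xi}-p_{t,\xi})\dint\mu(t,\xi),
\end{equation}
where $p\in\Pol$ and $\mu$ is a finite signed measure.
The seminorm $\sn f$ is the infimum of the total variation $\|\mu\|$ over all such representations.
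It is the Radon-domain total variation $\|\partial_t^m\mathrm K_{\mathrm{rad}}\mathrm R\{f\}\|_{\mathcal M}$ of \cite{PN21,NU}, but only \eqref{eq:rep} is needed below.
A continuous function $f$ satisfies \eqref{eq:rep} for some $p$ if and only if there are constants $c_\alpha$ such that, as distributions,
\begin{equation}\label{eq:der}
\partial^\alpha f=c_\alpha+\int\xi^\alpha\,\mathbf 1_{\{\langle\xi,\cdot\rangle>t\}}\dint\mu(t,\xi),\qquad|\alpha|=k.
\end{equation}
Hence, the seminorm is invariant under translations and under $f\mapsto r^kf(\cdot/r)$.
In particular, for all $f\in\V$ and $z\in\R^d$, there is $p_z\in\Pol$ with
\begin{equation}\label{eq:growth}
|(f-p_z)(x)|+\|\nabla(f-p_z)(x)\|\le C\sn f\,(1+\|x-z\|)^k\quad\text{for almost all }x.
\end{equation}
We also use the following embedding, which is due to Mao, Siegel, and Xu \cite{MSX}. Its short proof is recalled in Appendix~\ref{app:sobolev}.

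\begin{lemma}\label{lem:embed}
Every real Schwartz function $\varphi$ lies in $\V$. Moreover, there is $\tilde\varphi\in\V$ with $\tilde\varphi=\varphi$ on $[0,1]^d$ and $\sn{\tilde\varphi}\le C\|\varphi\|_{H^s}$.
\end{lemma}

Errors are measured on a Lipschitz domain $\Omega\subset(0,1)^d$, and $\|\cdot\|_q$ denotes the norm of $L_q(\Omega)$.
We need two properties of such domains.
First, for each dyadic cube $Q\subset[0,1)^d$ that meets $\Omega$, we can fix a cube $Q^*\subset\Omega\cap3Q$ whose side is a fixed fraction of that of $Q$.
Second, the points of $\Omega$ within distance $w$ of $\partial\Omega$ have measure at most $Cw$.
By \emph{random points}, we mean independent points with a common density on $\Omega$ that is bounded above and away from zero.
The constants $c,C,n_0$ may depend on $d$, $k$, $\Omega$, the density bounds, the exponents in a statement, and a failure probability $\eta\in(0,1)$. They never depend on $n$ or on the functions involved.

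For a finite set $X\subset\Omega$, the quantity that governs recovery is
\begin{equation}
\rad_q(X)=\sup\bigl\{\|f\|_q:\ f\in\V,\ \sn f\le1,\ f=0\text{ on }X\bigr\}.
\end{equation}

\section{Sampling Inequalities}\label{sec:sampling}
We first study functionals that see only the derivatives of order $k$. Then, we build such functionals from one half of the sample and test them on the other half.

\subsection{Normalized Differences}
\begin{definition}
A normalized difference with center $x_0$ is a finite sum $\ell(f)=\sum_jc_jf(z_j)$ that vanishes on $\Pol$ and satisfies $\sum_j|c_j|\,\|z_j-x_0\|^k\le1$.
\end{definition}
For such a functional, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\ell(\rho_{t,\xi})=\sum_jc_j\frac{\langle\xi,z_j-x_0\rangle^k}{(k-1)!}\int_0^1(1-u)^{k-1}\,\mathbf 1_{\{\langle\xi,x_0+u(z_j-x_0)\rangle>t\}}\dint u.
\end{equation}
In particular, $|\ell(f)|\le\sn f$ for all $f\in\V$.
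For $M\ge1$ and $\lambda>0$, we define
\[
H_M(\lambda)=\lambda^{-q_*}\min\bigl\{\log(\mathrm eM),\ \log^2(\mathrm e+M\lambda^{q_*})\bigr\}.
\]
The next estimate is proved in Appendix~\ref{app:cover}. Its constant is independent of the positions and scales of the functionals.

\begin{proposition}\label{prop:cover}
Let $\ell_1,\dots,\ell_M$ be normalized differences and let $0<\lambda\le1$.
Then, the set $K=\{(\ell_i(f))_{i\le M}:\sn f\le1\}$ can be covered by $\exp(CH_M(\lambda))$ balls of radius $\lambda$ in the maximum norm.
\end{proposition}

Now, let $\Prob$ be a Borel probability measure on $E\subset\R^d$ and let $\mathrm Tf(x)=\ell_x(f)$, where each $\ell_x$ is a normalized difference.
In all our applications, $\Prob$ has a density and $\mathrm T$ is a bounded operator from the continuous functions on a compact set into the bounded Borel functions.
Hence, its range is separable and no measurability issue arises.
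The following proof is the classical symmetrization argument for relative deviations; see \cite{AB}.

\begin{proposition}\label{prop:transfer}
Let $X$ consist of $n\ge2$ independent points with law $\Prob$.
With probability at least $1-1/n$, all $f$ with $\sn f\le1$ and all $\lambda>0$ satisfy
\begin{equation}\label{eq:tail}
\Prob(|\mathrm Tf|>\lambda)\le\frac8n\,\#\{x\in X:|\mathrm Tf(x)|>\lambda/4\}+\frac{C H_n(\lambda)}{n}.
\end{equation}
On this event, all $f\in\V$ satisfy
\begin{equation}\label{eq:moment}
\|\mathrm Tf\|_{L_q(\Prob)}\le C\|\mathrm Tf\|_{q,X}+C\sn f
\begin{cases}n^{-1/q_*},&1\le q<q_*,\\ (\log n/n)^{1/q},&q_*<q<\infty.\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Fix $\lambda\le1$ and $a\ge8$.
Consider the event that some $g=\mathrm Tf$ with $\sn f\le1$ satisfies $n\Prob(|g|>\lambda)>8N_1+a$, where $N_1$ counts the points of $X$ with $|g|>\lambda/2$.
Let $N_2$ count the points with $|g|>\lambda$ in an independent copy of $X$.
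By Chebyshev's inequality, $N_2$ is at least half its mean with conditional probability at least $1/2$. In that case, $N_2>4N_1+a/2$.

Next, pair the points of the two samples, condition on the unordered pairs, and swap the members of each pair at random.
By Proposition~\ref{prop:cover}, the values of $g$ at the $2n$ points are within $\lambda/4$ of one of $\exp(CH_n(\lambda))$ fixed vectors $v$.
Let $A_1$ and $A_2$ count the points with $|v|>3\lambda/4$ in the two samples.
The sum $A=A_1+A_2$ does not depend on the swaps.
Since $A_1\le N_1$ and $A_2\ge N_2$, we get $A>a/2$ and $A_2-A_1>3A/5$.
For fixed $v$, Hoeffding's inequality bounds the probability of this by $\exp(-9A/50)\le\exp(-a/12)$.
Thus, the original event has probability at most $2\exp(CH_n(\lambda)-a/12)$.

We take for $a$ a large multiple of $H_n(\lambda)$.
As $H_n(\lambda)\ge c(\lambda^{-q_*}+\log(\mathrm en))$ for $\lambda\le1$, the probabilities for $\lambda=1,1/2,1/4,\dots$ add up to at most $1/n$.
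Rounding $\lambda$ down to a power of two yields \eqref{eq:tail}, which is trivial for $\lambda\ge1$.

For \eqref{eq:moment}, we may assume that $\sn f\le1$. Integration of \eqref{eq:tail} against $q\lambda^{q-1}\dint\lambda$ gives
\[
\|\mathrm Tf\|_{L_q(\Prob)}^q\le C\|\mathrm Tf\|_{q,X}^q+C\int_0^1\lambda^{q-1}\min\{1,H_n(\lambda)/n\}\dint\lambda.
\]
If $q>q_*$, then the integral is at most $C\log n/n$.
If $q<q_*$, then the substitution $\lambda=n^{-1/q_*}u$ bounds it by
\[
n^{-q/q_*}\int_0^\infty u^{q-1}\min\bigl\{1,u^{-q_*}\log^2(\mathrm e+u^{q_*})\bigr\}\dint u\le Cn^{-q/q_*}.\qedhere
\]
\end{proof}

Our normalized differences come from local polynomial reproduction, a standard tool in scattered-data approximation \cite{Wendland}.
We cut a cube $Q$ of side $r$ into $L^d$ congruent cells $R$.
Since $\|\nabla p\|_{L_\infty(Q)}\le Cr^{-1}\|p\|_{L_\infty(Q)}$ on $\Pol$, we can fix $L=L(d,k)$ such that every $p\in\Pol$ oscillates by at most $\frac12\|p\|_{L_\infty(Q)}$ on each cell.
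We say that a finite set $Z$ \emph{resolves} $Q$ if it meets every cell. In that case, $a_R(f)$ denotes the mean of $f$ over $Z\cap R$.

\begin{lemma}\label{lem:fit}
Let $Z$ resolve a cube $Q$ of side $r$ and let $\Pi_Qf$ minimize $\sum_R|a_R(f-p)|^2$ over $p\in\Pol$.
If $\dist(x,Q)\le Ar$, then $|\Pi_Qf(x)|\le C_A\max_R|a_R(f)|$, and
\[
f\mapsto\frac{f(x)-\Pi_Qf(x)}{C_A\,r^k}
\]
is a normalized difference with center $x$.
\end{lemma}
\begin{proof}
The choice of $L$ gives $\|p\|_{L_\infty(Q)}\le2\max_R|a_R(p)|$ on $\Pol$.
Hence, $\Pi_Q$ is well defined, linear, and the identity on $\Pol$.
The first claim follows from $\sum_R|a_R(\Pi_Qf)|^2\le\sum_R|a_R(f)|^2$ and the equivalence of norms on $\Pol$.
It shows that $\Pi_Qf(x)=\sum_{z\in Z\cap Q}c_zf(z)$ with $\sum_z|c_z|\le C_A$. This gives the second claim after an increase of $C_A$.
\end{proof}

\subsection{Random Points}
\begin{theorem}[Sampling inequality]\label{thm:random}
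Let $q\in[1,\infty]\setminus\{q_*\}$ and let $X$ consist of $n\ge n_0$ random points.
With probability at least $1-\eta$, all $f\in\V$ satisfy
\begin{align}
\|f\|_q&\le C\bigl(\|f\|_{\infty,X}+n^{-s/d}\sn f\bigr)&&\text{if }q<q_*,\label{eq:low}\\
\|f\|_q&\le C\bigl(\|f\|_{q,X}+(\log n/n)^{k/d+1/q}\sn f\bigr)&&\text{if }q>q_*.\label{eq:high}
\end{align}
\end{theorem}
\begin{proof}
Let $X'$ be the first $\lfloor n/2\rfloor$ points and $X''$ the others. All polynomial fits below use $Z=X'$.

Assume that $q<q_*$ and let $h$ be the power of two with $n^{-1/d}\le h<2n^{-1/d}$.
For a dyadic cube $Q$ of side $r\ge h$ that meets $\Omega$, the set $X'$ fails to resolve $Q^*$ with probability at most $C\exp(-c(r/h)^d)$.
We discard the event that this happens for $Q=[0,1)^d$.
For $x\in\Omega$, let $Q(x)$ be the smallest dyadic cube of side $r(x)\ge h$ that contains $x$ and for which $Q(x)^*$ is resolved.
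Choose $q'\in(q,q_*)$ and define $u$ by $1/q=1/q'+1/u$.
The exponential bound gives $\mathbb E\,r(x)^{ku}\le Ch^{ku}$ for each $x$.
By Markov's inequality, $\|r^k\|_u\le Ch^k$ outside an event of probability $\eta/2$.

Put $\mathrm Sf(x)=\Pi_{Q(x)^*}f(x)$ and $\mathrm Tf=(f-\mathrm Sf)/(Cr^k)$.
By Lemma~\ref{lem:fit}, the values of $\mathrm Tf$ are normalized differences, and
\[
\|\mathrm Sf\|_\infty\le C\|f\|_{\infty,X},\qquad\|\mathrm Tf\|_{\infty,X''}\le Ch^{-k}\|f\|_{\infty,X}.
\]
The operator $\mathrm T$ depends only on $X'$. Hence, conditionally on $X'$, we can apply Proposition~\ref{prop:transfer} to $X''$.
With H\"older's inequality, we obtain
\[
\|f\|_q\le\|\mathrm Sf\|_q+C\|r^k\|_u\|\mathrm Tf\|_{q'}\le C\|f\|_{\infty,X}+Ch^kn^{-1/q_*}\sn f,
\]
which is \eqref{eq:low}.

Now, assume that $q>q_*$. Let $h$ be the smallest power of two with $h^d\ge A\log n/n$, where $A$ is a large constant.
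By Chernoff's bound, the following holds with probability at least $1-C/n$ for all dyadic cubes $Q$ of side $h$ that meet $\Omega$: each cell of $Q^*$ contains at least $cnh^d$ points of $X'$, and $Q$ contains at most $Cnh^d$ points of $X''$.
Put $\mathrm Sf=\Pi_{Q^*}f$ on $Q\cap\Omega$ and $\mathrm Tf=(f-\mathrm Sf)/(Ch^k)$.
For $q=\infty$, the claim follows from Lemma~\ref{lem:fit} and $|\mathrm Tf|\le\sn f$.
For finite $q$, that lemma and Jensen's inequality give
\[
|\mathrm Sf|^q\le\frac{C}{nh^d}\sum_{z\in X'\cap3Q}|f(z)|^q\quad\text{on }Q\cap\Omega.
\]
Summation over $Q$ yields $\|\mathrm Sf\|_q+\|\mathrm Sf\|_{q,X''}\le C\|f\|_{q,X}$.
Then, \eqref{eq:high} follows from \eqref{eq:moment}, again applied to $X''$ conditionally on $X'$.
\end{proof}

\subsection{Lower Bounds}
\begin{proposition}\label{prop:lower}
Let $q\in[1,\infty]$. Every set $X\subset\Omega$ of at most $n$ points satisfies
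\[
\rad_q(X)\ge c\,n^{-k/d-1/\max(q,q_*)}.
\]
For $n$ random points, we also have $\rad_q(X)\ge c(\log n/n)^{k/d+1/q}$ with probability tending to one.
\end{proposition}
\begin{proof}
Fix a nonzero smooth function $\varphi$ with support in $(0,1)^d$.
If the cube $z+[0,r)^d\subset\Omega$ contains no point of $X$, then $r^k\varphi((\cdot-z)/r)$ vanishes on $X$ and has seminorm $\sn\varphi$.
Hence,
\begin{equation}\label{eq:hole}
\rad_q(X)\ge cr^{k+d/q}.
\end{equation}
There are $2n$ disjoint cubes of side $r=cn^{-1/d}$ in $\Omega$, and we can select $n$ of them that miss $X$.
Let $\psi$ be the sum of the functions $\varphi((\cdot-z)/r)$ over these cubes.
Then, $\|\psi\|_q\ge c$ and $\|\psi\|_{H^l}\le Cr^{-l}$ for integers $l$. The latter extends to $l=s$ by log-convexity.
Lemma~\ref{lem:embed} now gives $\rad_q(X)\ge cr^s$. Together with \eqref{eq:hole}, this proves the first claim.

For random points, take at least $cn/\log n$ disjoint cubes in $\Omega$ of volume $c\log n/n$, each with probability at most $\log n/(4n)$.
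Each is empty with probability at least $n^{-1/2}$, and these events are pairwise negatively correlated.
By Chebyshev's inequality, one of the cubes is empty with probability tending to one, and \eqref{eq:hole} applies.
\end{proof}

\begin{remark}[Grids]\label{rem:grid}
Let $X=h\Z^d\cap\Omega$, so that $h\asymp n^{-1/d}$.
If $\varphi$ is a univariate bump with support in $(0,1)$, then the ridges $h^k\varphi(x_1/h-j)$, $j\in\Z$, vanish on $X$ and have bounded seminorm.
Thus, $\rad_q(X)\ge cn^{-(k+1/q)/d}$. For every finite $q$, grids are worse than random points by a power of $n$.
\end{remark}

\section{Optimal Sampling Sets}\label{sec:optimal}
We now remove the logarithm from \eqref{eq:high}.
Filling the holes of a random set only removes the factor $(\log n)^{k/d}$.
The remaining factor reflects the many positions at which the error could be large.
To avoid it, we localize the problem to well-separated balls.
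This strategy resembles Tao's removal of small losses from restriction estimates \cite{Tao}.

\subsection{Decoupling with Lizorkin Filters}
A single ridge can pass through many distant balls, so that the local seminorms of a function need not add up.
The next lemma shows that they do, up to a small uniform error, if the function has little energy around these balls.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $a=3d+13$, let $r$ be sufficiently large in terms of $d$ and $k$, and put $D=r^a$.
Let $z_1,\dots,z_M$ be at most $r$ points with mutual distances at least $D$.
Assume that $\sn f\le1$ and that $\|f\|_{L_2(B(z_j,D^2))}\le r$ for all $j$.
Then, there are $f_1,\dots,f_M\in\V$ with
\[
\sum_{j=1}^M\sn{f_j}\le C\qquad\text{and}\qquad|f-f_j|\le1/r\ \text{ on }B(z_j,r).
\]
\end{lemma}
\begin{proof}
First, we show that filters with a small spectrum are negligible.
Let $\Psi$ be a Schwartz function such that
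\begin{equation}\label{eq:thin}
|\operatorname{supp}\widehat\Psi|\le Cr^{-6}\qquad\text{and}\qquad|\partial^\alpha\widehat\Psi|\le C_\alpha D^{|\alpha|}\ \text{ for all }\alpha.
\end{equation}
Then, $\|\Psi\|_{L_2(\R^d)}\le Cr^{-3}$ and $|\Psi(y)|\le C(D/\|y\|)^N$ with $N=2(k+d)+1$.
By \eqref{eq:growth} and the energy bound, $\|p_{z_j}\|_{L_2(B(z_j,1))}\le Cr$. Hence, $|f(x)|\le Cr(1+\|x-z_j\|)^k$ on $\R^d$.
Splitting the convolution at $\|y\|=D^2/2$, we obtain for $x\in B(z_j,r)$ that
\begin{equation}\label{eq:negl}
|\Psi*f(x)|\le Cr^{-3}r+CrD^N\int_{\|y\|\ge D^2/2}\|y\|^{k-N}\dint y\le Cr^{-2}+Cr/D\le Cr^{-2}.
\end{equation}

Next, we introduce the filters. Fix a representation \eqref{eq:rep} with $\|\mu\|\le2$ and put $b=r^3$.
Let $\phi\colon\R\to[0,1]$ be smooth, even, equal to one on $[-1,1]$, and zero outside $[-2,2]$.
Its inverse Fourier transform $\check\phi$ reproduces polynomials under convolution. Therefore, $\kappa_0=\check\phi*\rho-\rho$ is rapidly decreasing.
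Define $\Phi_b$ by $\widehat\Phi_b(\omega)=\phi(\|\omega\|/b)$.
It also reproduces polynomials, and the Fourier-slice theorem gives
\begin{equation}\label{eq:highpass}
|\Phi_b*f-f|=\Bigl|\int b^{-k}\kappa_0\bigl(b(\langle\xi,\cdot\rangle-t)\bigr)\dint\mu\Bigr|\le C/b.
\end{equation}
For a smooth even function $\theta$ on $\Sph$, define the Lizorkin function $\Psi_\theta$ by
\[
\widehat\Psi_\theta(\omega)=\bigl(\phi(\|\omega\|/b)-\phi(b\|\omega\|)\bigr)\,\theta(\omega/\|\omega\|).
\]
It annihilates the polynomials in \eqref{eq:rep}. By the Fourier-slice theorem and Fubini's theorem,
\begin{equation}\label{eq:filter}
\Psi_\theta*f=\int\theta(\xi)\,\kappa(\langle\xi,\cdot\rangle-t)\dint\mu,\qquad\kappa(u)=b^{-k}\kappa_0(bu)-b^k\kappa_0(u/b).
\end{equation}
Here, $|\kappa(u)|\le C/b$ for $|u|\ge b^2$. Further, $\kappa^{(m)}=b\check\phi(b\,\cdot)-b^{-1}\check\phi(\cdot/b)$ has $L_1$ norm at most $C$.

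Now, we remove the directions of the hyperplanes that pass near two of the points. Put
\[
E_j=\{(t,\xi):|\langle\xi,z_j\rangle-t|\le2b^2\},\qquad v_{jl}=\frac{z_j-z_l}{\|z_j-z_l\|},\qquad\delta=\frac{4b^2}{D},
\]
and define
\[
\theta_j(\xi)=1-\prod_{l\ne j}\bigl(1-\phi(\langle\xi,v_{jl}\rangle/\delta)\bigr),\qquad f_j=\int_{E_j}(1-\theta_j(\xi))\,\kappa(\langle\xi,\cdot\rangle-t)\dint\mu.
\]
If $(t,\xi)\in E_j\cap E_l$ with $l\ne j$, then $|\langle\xi,v_{jl}\rangle|\le\delta$ and $\theta_j(\xi)=1$.
Thus, the sets $E_j\cap\{\theta_j\ne1\}$ are pairwise disjoint, and \eqref{eq:der} gives $\sum_j\sn{f_j}\le\|\kappa^{(m)}\|_{L_1}\|\mu\|\le C$.

It remains to estimate, on $B(z_j,r)$, the four terms in
\[
f-f_j=(f-\Phi_b*f)+\Phi_{1/b}*f+\Psi_{\theta_j}*f+(\Psi_{1-\theta_j}*f-f_j).
\]
The first is bounded by \eqref{eq:highpass}.
The last is at most $C/b$ by \eqref{eq:filter}, because $|\langle\xi,x\rangle-t|\ge b^2$ for $x\in B(z_j,r)$ and $(t,\xi)\notin E_j$.
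The filter $\Phi_{1/b}$ satisfies \eqref{eq:thin} since $b^{-d}\le r^{-6}$ and $b\le D$.
So does $\Psi_{\theta_j}$.
Indeed, $\theta_j$ is supported in at most $r$ zones of width $C\delta$, so that $|\operatorname{supp}\widehat\Psi_{\theta_j}|\le Cr\delta b^d\le Cr^{-6}$.
On this support, $\|\omega\|\ge1/b$, and the Leibniz rule gives $|\partial^\alpha\widehat\Psi_{\theta_j}|\le C_\alpha(rb/\delta)^{|\alpha|}\le C_\alpha D^{|\alpha|}$.
Hence, \eqref{eq:negl} covers the two middle terms, and $|f-f_j|\le Cr^{-2}\le1/r$.
\end{proof}

\subsection{Construction of the Points}
\begin{theorem}[Optimal points]\label{thm:optimal}
Let $q\in(q_*,\infty]$. For every $n\ge n_0$, there is a set $X\subset\Omega$ of at most $n$ points with $\rad_q(X)\le Cn^{-k/d-1/q}$.
\end{theorem}
\begin{proof}
Let $h=2^{-J}$ with $J$ large. It suffices to find $Ch^{-d}$ points with $\rad_q(X)\le Ch^{k+d/q}$.

\emph{Step 1: Global sets.}
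Choose a set $Z\subset\Omega$ of at most $Ch^{-d}$ points that resolves $Q^*$ for every dyadic cube $Q$ of side $h$ that meets $\Omega$.
Put $\mathrm Tf=(f-\Pi_{Q^*}f)/(Ch^k)$ on $Q\cap\Omega$.
Given an open set $E\subset\Omega$, we apply Proposition~\ref{prop:transfer} to the uniform distribution on $E$.
This yields a set $Z_E\subset E$ of $h^{-d}$ points such that every $f$ with $\sn f\le1$ that vanishes on $Z\cup Z_E$ satisfies
\begin{equation}\label{eq:global}
\|f\|_\infty\le Ch^k,\qquad\bigl|\{x\in E:|f(x)|>\lambda h^k\}\bigr|\le C|E|\,Jh^d\lambda^{-q_*}\quad\text{for all }\lambda>0.
\end{equation}
The first bound settles the case $q=\infty$, so let $q$ be finite.
We use $E=\Omega$ and $E=\Omega_\partial\coloneqq\{x\in\Omega:\dist(x,\partial\Omega)<\sqrt h\}$.
Since $|\Omega_\partial|J\le C$ and $q>q_*$, integration of \eqref{eq:global} gives
\begin{equation}\label{eq:layer}
\|f\|_{L_q(\Omega_\partial)}\le Ch^{k+d/q}.
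\end{equation}

\emph{Step 2: Periodic sets.}
The lattice $Y_0=L^{-1}\Z^d$ resolves every dyadic cube $Q$ of side one. Put $\mathrm T_0g=(g-\Pi_Qg)/C$ on $Q$, as in Lemma~\ref{lem:fit}.
For $1\le j\le J$, choose $\lceil2^{jd}/j^2\rceil$ points in $[0,2^j)^d$ for which \eqref{eq:tail} holds with $\mathrm T_0$ and the uniform distribution.
Let $Y_j$ be their periodic extension by $2^j\Z^d$ and let $Y=Y_0\cup\dots\cup Y_J$.
Since $\sum_j j^{-2}<\infty$, the set
\[
X=Z\cup Z_\Omega\cup Z_{\Omega_\partial}\cup(hY\cap\Omega)
\]
has at most $Ch^{-d}$ points.

Let $G$ be a dyadic cube of side $2^j$ and let $g\in\V$ satisfy $|g|\le c_1\lambda$ on $Y\cap G$.
If $c_1\le1/16$ is small enough, then $|\Pi_Qg|\le\lambda/16$ on each unit cube $Q\subset G$.
Hence, $|g-\Pi_Qg|$ is at most $\lambda/8$ on $Y_j\cap G$ and exceeds $\lambda/2$ wherever $|g|>\lambda$.
By \eqref{eq:tail} and translation invariance, the set $\{x\in G:|g(x)|>\lambda\}$ has measure at most $Cj^3(\sn g/\lambda)^{q_*}$.
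Covering a ball by boundedly many such cubes, we get for $4\sqrt d\le R\le2^J$ that
\begin{equation}\label{eq:local}
|g|\le c_1\lambda\text{ on }Y\cap B(z,2R)\quad\Longrightarrow\quad\bigl|\{|g|>\lambda\}\cap B(z,R)\bigr|\le C(\log R)^3\Bigl(\frac{\sn g}{\lambda}\Bigr)^{q_*}.
\end{equation}

\emph{Step 3: Rescaling.}
Let $f$ vanish on $X$ with $\sn f\le1$. Put $F=h^{-k}f(h\,\cdot)$ and $U=h^{-1}(\Omega\setminus\Omega_\partial)$.
Then, $\sn F\le1$ and $F$ vanishes on $Y\cap B(z,h^{-1/2})$ for every $z\in U$.
If $F$ vanishes on $Y_0\cap Q$ for a unit cube $Q$, then the polynomial in \eqref{eq:growth}, taken at a point of $Q$, is bounded by $C$ on $Y_0\cap Q$, and hence on $Q$.
Therefore, $|F|+\|\nabla F\|\le C$ almost everywhere on $B(z,h^{-1/2}/2)$.
As $q_*<2$, integration of \eqref{eq:local} also yields
\begin{equation}\label{eq:energy}
\|F\|_{L_2(B(z,R))}^2\le C(\log R)^3,\qquad z\in U,\quad4\sqrt d\le R\le h^{-1/2}/2.
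\end{equation}

\emph{Step 4: Level sets.}
Fix $\beta\in(q_*,\min\{q,2\})$ and put $A_\lambda=\{x\in U:|F(x)|>\lambda\}$.
We claim that there are constants $\gamma,\lambda_0>0$ such that
\begin{equation}\label{eq:claim}
|A_\lambda|\le\lambda^{-\beta}\qquad\text{for }h^\gamma\le\lambda\le\lambda_0.
\end{equation}
Fix an integer $\nu>(\beta+d)/(\beta-q_*)$. Define $r_0=\lambda^{-d-2}$ and $r_{i+1}=(4r_i)^a$, with $a$ from Lemma~\ref{lem:decouple}.
For $\lambda\le1/2$, we have $r_\nu\le\lambda^{-C}$. Thus, we can choose $\gamma$ such that $r_\nu^2\le h^{-1/2}/2$ whenever $h^\gamma\le\lambda\le1/2$.

Assume that \eqref{eq:claim} fails for a small $\lambda\ge h^\gamma$.
By the gradient bound, there is $c_2\le1$ such that $|F|>\lambda/2$ on $B(z,c_2\lambda)$ for all $z\in A_\lambda$.
A maximal $2c_2\lambda$-separated subset of $A_\lambda$ has at least $c\lambda^{-\beta-d}$ points.
We keep a set $\Gamma$ of exactly $P=\lceil c\lambda^{-\beta-d}\rceil\le r_0$ of them and write $N(z,R)=\#(\Gamma\cap B(z,R))$.
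Since $1\le N(z,R)\le P$ for $z\in\Gamma$, each such $z$ has an index $i<\nu$ with
\[
N(z,r_{i+1})\le P^{1/\nu}N(z,r_i).
\]
One index $i$ serves at least $P/\nu$ points. Among these, we choose a maximal $r_{i+1}$-separated family $z_1,\dots,z_M$. Then,
\begin{equation}\label{eq:count}
P/\nu\le\sum_jN(z_j,r_{i+1})\le P^{1/\nu}\sum_jN(z_j,r_i).
\end{equation}
By \eqref{eq:energy}, Lemma~\ref{lem:decouple} applies to $F$ with $r=4r_i$.
It provides functions $f_j$ with $\sum_j\sn{f_j}\le C$ and $|F-f_j|\le1/r\le c_1\lambda/4$ on $B(z_j,4r_i)$.
Hence, $|f_j|\le c_1\lambda/4$ on $Y\cap B(z_j,4r_i)$, while $|f_j|>\lambda/4$ on $N(z_j,r_i)$ disjoint balls of radius $c_2\lambda$ in $B(z_j,2r_i)$.
From \eqref{eq:local}, we conclude that
\[
\lambda^dN(z_j,r_i)\le C\log^3(1/\lambda)\,\lambda^{-q_*}\sn{f_j}^{q_*}.
\]
We sum over $j$ and use $q_*\ge1$ together with \eqref{eq:count}. This gives
\[
c\lambda^{-\beta+(\beta+d)/\nu}\le\lambda^dP^{1-1/\nu}\le C\lambda^{-q_*}\log^3(1/\lambda).
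\]
By the choice of $\nu$, this is impossible for $\lambda\le\lambda_0$ if $\lambda_0$ is small enough. Thus, \eqref{eq:claim} holds.

For $\lambda<h^\gamma$, we have $J\le C\log(1/\lambda)$, and \eqref{eq:global} with $E=\Omega$ gives $|A_\lambda|\le CJ\lambda^{-q_*}\le C\lambda^{-\beta}$.
Consequently, $|A_\lambda|\le C\lambda^{-\beta}$ for all $\lambda\le\lambda_0$.
As $|F|\le C$ on $U$ and $\beta<q$, it follows that $\|F\|_{L_q(U)}\le C$.
Scaling back and adding \eqref{eq:layer}, we obtain $\|f\|_q\le Ch^{k+d/q}$.
\end{proof}

\section{Convergence of Radon Splines}\label{sec:splines}
Given $X=\{x_1,\dots,x_n\}\subset\Omega$ and $y\in\R^n$, we call any solution
\begin{equation}\label{eq:spline}
f_y\in\operatorname*{arg\,min}\bigl\{\sn f:\ f\in\V,\ f(x_i)=y_i\text{ for }i=1,\dots,n\bigr\}
\end{equation}
a \emph{Radon spline}.
Solutions exist, and among them are networks with at most $n$ neurons plus a polynomial \cite{PN21,NU}.
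They need not be unique, and our estimates hold for all of them.

\subsection{Targets in the Native Space}
Let $e_q(X)$ be the supremum of $\|f_y-g\|_q$ over all $g$ with $\sn g\le1$ and all Radon splines $f_y$ for the data $y=g|_X$.
Let $e_q^{\mathrm{opt}}(X)$ be the infimum of the same worst-case error over all reconstruction maps $\R^n\to L_q(\Omega)$.

\begin{theorem}[Sharp convergence rates]\label{thm:main}
Let $d\ge2$, $k\ge1$, and $q\in[1,\infty]\setminus\{q_*\}$. For every finite $X\subset\Omega$, we have $e_q^{\mathrm{opt}}(X)\le e_q(X)\le2e_q^{\mathrm{opt}}(X)$. For $n\ge n_0$,
\[
\inf_{\#X\le n}e_q(X)\asymp n^{-k/d-1/\max(q,q_*)}.
\]
If $X$ consists of $n\ge n_0$ random points, then, with probability at least $1-\eta$,
\[
e_q(X)\asymp\begin{cases}n^{-k/d-1/q_*},&q<q_*,\\(n/\log n)^{-k/d-1/q},&q>q_*.\end{cases}
\]
\end{theorem}
\begin{proof}
If $f$ vanishes on $X$, then $f$ and $-f$ produce the same data. Hence, $\rad_q(X)\le e_q^{\mathrm{opt}}(X)$.
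For $y=g|_X$, the function $f_y-g$ vanishes on $X$ and has seminorm at most $2\sn g$. Hence, $e_q(X)\le2\rad_q(X)$.
The rates now follow from Theorems~\ref{thm:random} and~\ref{thm:optimal} and Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}
For $q=q_*$, the last integral in the proof of Proposition~\ref{prop:transfer} that involves $H_n$ is at most $C\log^2n/n$.
The proof of \eqref{eq:high} then gives the rate $n^{-s/d}$ up to a power of $\log n$.
\end{remark}

\begin{remark}[Penalized problems]
If $f$ minimizes $\|f-g\|_{2,X}^2+\lambda\sn f$ with $\lambda>0$, then comparison with $g$ gives $\|f-g\|_{2,X}^2\le\lambda\sn g$ and $\sn f\le\sn g$.
By \eqref{eq:high}, we get $\|f-g\|_2\le C(\lambda\sn g)^{1/2}+C(\log n/n)^{k/d+1/2}\sn g$.
\end{remark}

\subsection{Arbitrary Data}
To leave the native space, we compare $f_y$ with an explicit interpolant, as Narcowich, Ward, and Wendland \cite{NWW} did for radial basis functions.
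Random points are not well separated, so the construction has to accommodate small clusters.
We identify $y\in\R^n$ with a function on $X$.

\begin{lemma}\label{lem:interp}
Let $d\ge3$ and $2d/(d-2)<p\le\infty$, and let $X$ consist of $n>m$ random points.
With probability at least $1-\eta$, every $y\in\R^n$ has an interpolant $\mathrm Iy\in\V$ with
\[
\|\mathrm Iy\|_2+n^{-s/d}\sn{\mathrm Iy}\le C\|y\|_{p,X}.
\]
\end{lemma}
\begin{proof}
Put $h=n^{-1/d}$. Let $\delta_{i,1}\le\dots\le\delta_{i,m}$ be the distances from $x_i$ to its $m$ nearest neighbors in $X$, and put $r_i=\min\{h,\delta_{i,m}/2\}$.
Fix a smooth function $\varphi$ with support in $B(0,1)$ and $\varphi(0)=1$. Define
\[
\varphi_i(x)=\varphi\Bigl(\frac{x-x_i}{r_i}\Bigr)\prod_{j:\,0<\|x_j-x_i\|<r_i}\frac{\langle x-x_j,x_i-x_j\rangle}{\|x_i-x_j\|^2}.
\]
Then, $\varphi_i(x_i)=1$ and $\varphi_i(x_j)=0$ for $j\ne i$. The product has at most $k$ factors, so that
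\[
|\partial^\alpha\varphi_i|\le C_\alpha A_ir_i^{-|\alpha|},\qquad A_i=\prod_{l=1}^k\max\{1,r_i/\delta_{i,l}\}.
\]
No point lies in more than $m$ of the balls $B(x_i,r_i)$.
Otherwise, the center $x_i$ of the largest one would have $m$ neighbors at a distance less than $2r_i\le\delta_{i,m}$.
Consequently, $\psi=\sum_iy_i\varphi_i$ satisfies
\[
\|\psi\|_{H^l}^2\le C\sum_iy_i^2A_i^2r_i^{d-2l}
\]
for each integer $l\ge0$. By interpolation between weighted $L_2$ spaces, this also holds for $l=s$.
Since $2s-d=2k+1$ and $r_i\le h$, we obtain
\[
\|\psi\|_2^2+h^{2s}\|\psi\|_{H^s}^2\le\frac Cn\sum_iw_iy_i^2,\qquad w_i=A_i^2(h/r_i)^{2k+1}.
\]
From $h/r_i=\max\{1,2h/\delta_{i,m}\}$, it follows that
\begin{equation}\label{eq:weights}
w_i\le\prod_{l=1}^m\max\{1,2h/\delta_{i,l}\}^2\le\prod_{j\ne i}\max\{1,2h/\|x_j-x_i\|\}^2.
\end{equation}
Let $u$ be the exponent conjugate to $p/2$, so that $2u<d$.
Conditionally on $x_i$, the last factors are independent, and their $u$th moments are at most $1+Ch^d=1+C/n$.
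Thus, $\mathbb E\,w_i^u\le C$, and $n^{-1}\sum_iw_i^u\le C$ with probability at least $1-\eta$.
The claim follows from H\"older's inequality, with $\mathrm Iy=\tilde\psi$ from Lemma~\ref{lem:embed}.
\end{proof}

\begin{theorem}[Stability of Radon splines]\label{thm:stable}
Let $d\ge3$, $1\le q<q_*$, and $2d/(d-2)<p\le\infty$. Let $X$ consist of $n\ge n_0$ random points.
With probability at least $1-\eta$, all $y\in\R^n$, all Radon splines $f_y$, and all $g\in\V$ satisfy
\begin{equation}\label{eq:stable}
\|f_y-g\|_q+n^{-s/d}\sn{f_y}\le C\bigl(\|y-g\|_{p,X}+n^{-s/d}\sn g\bigr).
\end{equation}
\end{theorem}
\begin{proof}
The function $v=g+\mathrm I(y-g|_X)$ interpolates $y$, so that $\sn{f_y}\le\sn v$.
By Lemma~\ref{lem:interp}, both $n^{-s/d}\sn v$ and $\|v-g\|_q\le\|v-g\|_2$ are bounded by the right-hand side of \eqref{eq:stable}.
Since $f_y-v$ vanishes on $X$, inequality \eqref{eq:low} gives $\|f_y-v\|_q\le Cn^{-s/d}\sn v$.
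\end{proof}

\begin{remark}\label{rem:variants}
With \eqref{eq:high} in place of \eqref{eq:low}, the same proof gives \eqref{eq:stable} for $q=2$ with the extra factor $n^{1/(2d)}(\log n)^{k/d+1/2}$.
For $d=2$ and $p=\infty$, Theorem~\ref{thm:stable} holds with the extra factor $(\log n)^{m/2}$.
Indeed, all distances in $X$ exceed $n^{-2}$ with probability tending to one, and the integral of the first product in \eqref{eq:weights} over this event is at most $C(\log n)^m$.
\end{remark}

\subsection{Example 1: H\"older Targets}
Let $C^\sigma(\R^d)$ be the H\"older space of order $\sigma>0$. For integer $\sigma$, we require Lipschitz derivatives of order $\sigma-1$, so that $\sigma=1$ gives the bounded Lipschitz functions.

\begin{corollary}\label{cor:holder}
Let $d\ge3$, $1\le q<q_*$, and $0<\sigma<s$. For $n\ge n_0$ random points, with probability at least $1-\eta$, all $f\in C^\sigma(\R^d)$ and all Radon splines for $y=f|_X$ satisfy
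\[
\|f_y-f\|_q\le Cn^{-\sigma/d}\|f\|_{C^\sigma}.
\]
No choice of points and no reconstruction map achieves a better order.
\end{corollary}
\begin{proof}
After multiplication by a cutoff function, we may assume that $\|f\|_{C^\sigma}\le1$ and that $f$ has support in a fixed ball.
Let $\Phi_b$ be the filter from the proof of Lemma~\ref{lem:decouple}.
By Jackson's inequality, $f-\Phi_b*f$ is bounded by $Cb^{-\sigma}$ in $L_\infty(\R^d)$ and in $L_2(\R^d)$.
Summation over dyadic frequency bands then gives $\|\Phi_b*f\|_{H^s}\le Cb^{s-\sigma}$ for $b\ge1$.
Take $b=n^{1/d}$ and let $g\in\V$ be obtained from $\Phi_b*f$ through Lemma~\ref{lem:embed}. Then, \eqref{eq:stable} yields the upper bound.
For the lower bound, the function $r^\sigma\psi$ from the proof of Proposition~\ref{prop:lower} is bounded in $C^\sigma$, vanishes on $X$, and has $L_q$ norm at least $cn^{-\sigma/d}$.
\end{proof}
Problem \eqref{eq:spline} has no tuning parameter, so this rate is reached without knowledge of $\sigma$.
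By Remark~\ref{rem:variants}, the splines also converge in $L_2$ whenever $\sigma>1/2$.

\subsection{Example 2: Noisy Data}
Now, let $y_i=g(x_i)+\tau\varepsilon_i$ with $g\in\V$ and $\tau>0$.
We assume that the $\varepsilon_i$ are independent and identically distributed, are not almost surely zero, and have a finite moment of some order $p>2d/(d-2)$.
The constants may now depend on their law.
For Sobolev norms, lower bounds of the following kind are studied in \cite{Karhadkar}.

\begin{corollary}[Tempered overfitting]\label{cor:noise}
Let $d\ge3$ and $1\le q<q_*$. Let $X$ consist of $n\ge n_0$ random points, where $n^{-s/d}\sn g\le\tau$.
With probability at least $1-\eta$, every Radon spline satisfies
\[
c\tau\le\|f_y-g\|_q\le C\tau.
\]
\end{corollary}
\begin{proof}
Put $u=(f_y-g)/\tau$, so that $u(x_i)=\varepsilon_i$.
By Markov's inequality and Theorem~\ref{thm:stable}, we have $\|u\|_q\le C$ and $\sn u\le Cn^{s/d}$ with probability at least $1-\eta/2$. This proves the upper bound.
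By \eqref{eq:growth} and the equivalence of norms on $\Pol$, it also gives $|u|\le Cn^{s/d}$ on $[0,1]^d$.

Choose $\delta>0$ with $\pi_0\coloneqq\mathbb P(|\varepsilon_1|>3\delta)>0$.
By Proposition~\ref{prop:entropy} in the appendix, $u$ is uniformly within $\delta$ of one of $\mathrm e^{C_1n}$ fixed continuous functions $v$.
With probability tending to one, at least $\pi_0n/2$ of the $|\varepsilon_i|$ exceed $3\delta$.
The corresponding points lie in $A_v=\{x\in\Omega:|v(x)|>2\delta\}$.
A fixed set of probability at most $\vartheta$ contains that many points with probability at most $2^n\vartheta^{\pi_0n/2}$.
We choose the constant $\vartheta$ such that this is at most $\mathrm e^{-(C_1+1)n}$.
Outside an event of probability $\mathrm e^{-n}$, the set $A_v$ that belongs to $u$ then has probability greater than $\vartheta$, and hence measure at least $c$.
Since $|u|>\delta$ on $A_v$, the lower bound follows.
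\end{proof}

\section{Conclusions}\label{sec:concl}
We have determined the exact order of optimal recovery in the native space of the Radon splines, for optimal and for random points and for every $q\ne2d/(d+1)$.
The minimum-norm networks of the representer theorems attain it.
For $d\ge3$ and $q$ below the critical exponent, they also adapt to rough targets and keep the effect of noise at the noise level.
Three questions remain open.
The first is the power of the logarithm at $q=q_*$.
The second is whether the losses in Remark~\ref{rem:variants} actually occur for exact minimizers; in particular, we do not prove tempered overfitting in $L_2$.
The third is the dependence of the constants on the dimension.

\appendix
\section{Covering Numbers}\label{app:cover}
A set $I$ of coordinates is $\lambda$-shattered by $F\subset\R^M$ if there are levels $(a_i)_{i\in I}$ such that, for every $I'\subset I$, some $v\in F$ satisfies $v_i\ge a_i+\lambda$ on $I'$ and $v_i\le a_i$ on $I\setminus I'$.
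The largest size of such a set is denoted by $\vc(F,\lambda)$.
We use four published results.
\begin{itemize}
\item[(A)] (Haussler \cite{Haussler}.) Let $\nu$ be a probability measure and $0<\epsilon\le1$. A family of measurable sets of VC dimension at most $d$ has an $\epsilon$-net of size $(C/\epsilon)^d$ for the distance $\nu(H\triangle H')$.
\item[(B)] (Ball and Pajor \cite{BP}, in the form of \cite[Thm.~2.6.9]{VW}.) Let a class of functions be bounded by one and have $\epsilon$-nets of size $A\epsilon^{-V}$ in $L_2(\nu)$ for all $0<\epsilon<1$. Then, its closed convex hull has $\epsilon$-nets of size $\exp(C_{A,V}\,\epsilon^{-2V/(V+2)})$.
\item[(C)] (A special case of the uniform entropy estimate of Rudelson and Vershynin \cite[Sections 1 and 4]{RV}.) There are absolute constants $c,C$ with the following property. If $F\subset[-1,1]^M$, $1\le v\le M$, and $\vc(F,c)\le v$, then $F$ can be covered by $\exp(Cv\log^2(\mathrm e^2M/v))$ balls of radius $1/4$ in the maximum norm.
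\item[(D)] (Siegel \cite[Thm.~2]{Siegel}.) For every probability measure $\mu$ on $[-1,1]\times\Sph$ and every $N\ge1$, there is a probability measure $\mu'$ on at most $N$ points of this set such that all derivatives of order $k$ of $\int\rho_{t,\xi}\dint(\mu-\mu')$ are bounded by $CN^{-1/q_*}$ on the unit ball.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
The set $K$ lies in the closed absolutely convex hull of the vectors $v(t,\xi)=(\ell_i(\rho_{t,\xi}))_{i\le M}$.
Expanding the power in \eqref{eq:taylor}, we find signed measures $\nu_{i,\alpha}$ on $\R^d$ with $\|\nu_{i,\alpha}\|\le1$ and
\begin{equation}\label{eq:halfspace}
v_i(t,\xi)=\sum_{|\alpha|=k}\xi^\alpha\,\nu_{i,\alpha}\bigl(\{x:\langle\xi,x\rangle>t\}\bigr).
\end{equation}
Let $G_\alpha$ be the set of the vectors $\pm(\nu_{i,\alpha}(H))_{i\le M}$, where $H$ is an open half-space.
Then, $K$ is contained in the sum of the closed convex hulls of the $G_\alpha$.

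Fix a nonempty set $I$ of coordinates. For half-spaces $H$ and $H'$, we have
\[
\frac1{\#I}\sum_{i\in I}|\nu_{i,\alpha}(H)-\nu_{i,\alpha}(H')|^2\le\frac1{\#I}\sum_{i\in I}|\nu_{i,\alpha}|(H\triangle H').
\]
Each half-space is given by an inequality $\pm x_l>a(x)$, where $a$ is an affine function of the other $d-1$ coordinates.
This splits the half-spaces into $2d$ families of VC dimension at most $d$.
By (A), $G_\alpha$ has $\epsilon$-nets of size $C\epsilon^{-2d}$ for $\|\cdot\|_{2,I}$.
By (B) with $V=2d$, the set $K$ then has $\epsilon$-nets of size $\exp(C\epsilon^{-q_*})$.
If $I$ is $\lambda$-shattered, then $K$ contains $\exp(c\,\#I)$ vectors, any two of which differ by at least $\lambda$ in a quarter of the coordinates in $I$.
Hence, $\vc(K,\lambda)\le C\lambda^{-q_*}$.

Next, we apply (C) to $F=\epsilon^{-1}(K-z)\cap[-1,1]^M$ with $v=\min\{M,C\epsilon^{-q_*}\}$.
It shows that the part of $K$ in any ball of radius $\epsilon\le1$ can be covered by $\exp(C\epsilon^{-q_*}\log^2(\mathrm e+M\epsilon^{q_*}))$ balls of radius $\epsilon/4$.
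We start from $K\subset[-1,1]^M$ and iterate until the radius is at most $\lambda$.
The exponents add up to at most
\[
C\sum_{j\ge0}(4^j\lambda)^{-q_*}\log^2\bigl(\mathrm e+M(4^j\lambda)^{q_*}\bigr)\le C\lambda^{-q_*}\log^2(\mathrm e+M\lambda^{q_*}).
\]

It remains to prove the bound with $\log(\mathrm eM)$. By the previous one, we may assume that $\lambda\ge M^{-1/q_*}$.
By scale invariance, we may also assume that all nodes and centers of the $\ell_i$ lie in $B(0,1)$.
Then, the parameters with $|t|>1$ do not contribute.
We represent $f$ with $\|\mu\|\le2$ and apply (D) to the positive and negative parts of $\mu$.
By Taylor's formula, every element of $K$ is within $\lambda/2$ of a sum $\sum_{l\le N}a_lv(t_l,\xi_l)$ with $N\le C\lambda^{-q_*}$ and $\sum_l|a_l|\le2$.
The nets for $G_\alpha$ with $\epsilon=c\lambda/\sqrt M$, a net of the sphere, and \eqref{eq:halfspace} give a $\lambda/8$-net of size $(CM/\lambda)^C$ for the vectors $v(t,\xi)$ in the maximum norm.
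We round these vectors to the net and the $a_l$ to multiples of $\lambda/(8N)$.
This leaves at most $(CMN/\lambda)^{CN}\le\exp(C\lambda^{-q_*}\log(\mathrm eM))$ sums, which form a $\lambda$-net for $K$.
\end{proof}

As a consequence, we obtain the counterpart in the uniform norm of the $L_2$ entropy bound of Siegel and Xu \cite{SX24}. The absence of a logarithm is needed in Corollary~\ref{cor:noise}.

\begin{proposition}\label{prop:entropy}
For $0<\epsilon\le1$, the functions $f\in\V$ with $\sn f\le1$ and $|f|\le1$ on $[0,1]^d$ have an $\epsilon$-net of size $\exp(C\epsilon^{-d/s})$ in the uniform norm on $[0,1]^d$.
\end{proposition}
\begin{proof}
Let $Z_j=2^{-j}L^{-1}\Z^d\cap[0,1)^d$, which has $M_j=L^d2^{jd}$ points.
On each dyadic cube $Q$ of side $2^{-j}$, put $\mathrm S_jf=\Pi_Qf$, formed with $Z_j$.
By Lemma~\ref{lem:fit}, we have $f=\mathrm S_0f+\sum_{j\ge1}\Delta_jf$ uniformly, where $\Delta_j=\mathrm S_j-\mathrm S_{j-1}$.
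The function $\Delta_jf$ is a polynomial on each such cube, so its maximum is at most twice its maximum on $Z_j$.
Moreover, the values $c2^{jk}\Delta_jf(z)$, $z\in Z_j$, are normalized differences. Let $K_j\subset[-1,1]^{M_j}$ be the set of the resulting vectors.

Fix $J\ge1$. For $j\ge J$, we cover $K_j$ by balls of radius $\lambda_j=2^{-Jd/q_*}2^{(j-J)/2}$.
One ball suffices if $\lambda_j\ge1$. Otherwise, by Proposition~\ref{prop:cover}, the logarithm of their number is at most $C2^{Jd}2^{-(j-J)/2}(1+j-J)^2$.
For $1\le j<J$, we first cover $K_j$ by $\exp(CM_j)$ balls of radius $M_j^{-1/q_*}$.
We then subdivide them into balls of radius $\lambda_j=M_j^{-1/q_*}2^{-(s+1)(J-j)}$, so that the logarithm of their number is at most $CM_j(J-j)$.
In both cases, $2^{-jk}\lambda_j\le2^{-Js}2^{-|j-J|/2}$.
Finally, the polynomials $\mathrm S_0f$ can be covered by $\exp(CJ)$ balls of radius $2^{-Js}$.

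In total, there are at most $\exp(C2^{Jd})$ choices of one ball per level. Two functions with the same choice differ by at most $C2^{-Js}$.
The claim follows if we take $2^{-Js}\asymp\epsilon$.
\end{proof}

\section{Sobolev Embedding}\label{app:sobolev}
\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Fourier inversion in polar coordinates gives $\varphi(x)=\int_{\Sph}g(\langle\xi,x\rangle,\xi)\dint\xi$, where $g(\cdot,\xi)$ has the Fourier transform $c_d|\omega|^{d-1}\widehat\varphi(\omega\xi)$.
The Fourier transform of $\partial_t^mg(\cdot,\xi)$ is bounded in $H^1(\R)$ uniformly in $\xi$. Hence, $\partial_t^mg$ is integrable on $\R\times\Sph$.
Since $\partial_t^kg$ vanishes at infinity, \eqref{eq:der} holds with $\mathrm d\mu=\partial_t^mg\dint t\dint\xi$, and $\varphi\in\V$.
The part of $\mu$ with $|t|>\sqrt d$ contributes a polynomial on $[0,1]^d$. Replacing it by this polynomial defines $\tilde\varphi$.
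By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\sn{\tilde\varphi}^2\le C\int_{\Sph}\int_\R|\omega|^{2m+2d-2}|\widehat\varphi(\omega\xi)|^2\dint\omega\dint\xi=C\int_{\R^d}\|\omega\|^{2s}|\widehat\varphi(\omega)|^2\dint\omega.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M.~Anthony and P.~L. Bartlett. \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.
\bibitem{BP} K.~Ball and A.~Pajor. The entropy of convex bodies with ``few'' extreme points. In \emph{Geometry of Banach Spaces}, London Math. Soc. Lecture Note Ser. 158, 1990.
\bibitem{Bartolucci} F.~Bartolucci, E.~De~Vito, L.~Rosasco, and S.~Vigogna. Understanding neural networks with reproducing kernel Banach spaces. \emph{Appl. Comput. Harmon. Anal.}, 62, 2023.
\bibitem{BBDP} P.~Binev, A.~Bonito, R.~DeVore, and G.~Petrova. Optimal learning. \emph{Calcolo}, 61, 2024.
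\bibitem{Duchon} J.~Duchon. Sur l'erreur d'interpolation des fonctions de plusieurs variables par les $D^m$-splines. \emph{RAIRO Anal. Num\'er.}, 12, 1978.
\bibitem{EMW} W.~E, C.~Ma, and L.~Wu. The generalization error of the minimum-norm solutions for over-parameterized neural networks. arXiv:1912.06987, 2019.
\bibitem{Hanin} B.~Hanin. Ridgeless interpolation with shallow ReLU networks in 1D is nearest neighbor curvature extrapolation and provably generalizes on Lipschitz functions. arXiv:2109.12960, 2021.
\bibitem{Haussler} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A}, 69, 1995.
\bibitem{JVS} N.~Joshi, G.~Vardi, and N.~Srebro. Noisy interpolation learning with shallow univariate ReLU networks. In \emph{ICLR}, 2024.
\bibitem{Karhadkar} K.~Karhadkar, A.~Sietsema, D.~Needell, and G.~Mont\'ufar. Harmful overfitting in Sobolev spaces. arXiv:2602.00825, 2026.
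\bibitem{KYS} G.~Kornowski, G.~Yehudai, and O.~Shamir. From tempered to benign overfitting in ReLU neural networks. In \emph{NeurIPS}, 2023.
\bibitem{KS} D.~Krieg and M.~Sonnleitner. Random points are optimal for the approximation of Sobolev functions. \emph{IMA J. Numer. Anal.}, 44, 2024.
\bibitem{LSZ} W.~Li, L.~Shi, and H.~Zhou. Minimum-norm interpolation in weighted variation spaces: Direct and inverse problems. arXiv:2611.01105, 2026.
\bibitem{Mallinar} N.~Mallinar, J.~B. Simon, A.~Abedsoltan, P.~Pandit, M.~Belkin, and P.~Nakkiran. Benign, tempered, or catastrophic: A taxonomy of overfitting. In \emph{NeurIPS}, 2022.
\bibitem{MSX} T.~Mao, J.~W. Siegel, and J.~Xu. Approximation rates for shallow ReLU$^k$ neural networks on Sobolev spaces via the Radon transform. arXiv:2408.10996, 2024.
\bibitem{NWW} F.~J. Narcowich, J.~D. Ward, and H.~Wendland. Sobolev error estimates and a Bernstein inequality for scattered data interpolation via radial basis functions. \emph{Constr. Approx.}, 24, 2006.
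\bibitem{NU} S.~Neumayer and M.~Unser. Explicit representations for Banach subspaces of Lizorkin distributions. arXiv:2203.05312, 2022.
\bibitem{Ongie} G.~Ongie, R.~Willett, D.~Soudry, and N.~Srebro. A function space view of bounded norm infinite width ReLU nets: The multivariate case. In \emph{ICLR}, 2020.
\bibitem{PN21} R.~Parhi and R.~D. Nowak. Banach space representer theorems for neural networks and ridge splines. \emph{J. Mach. Learn. Res.}, 22, 2021.
\bibitem{PN23} R.~Parhi and R.~D. Nowak. Near-minimax optimal estimation with shallow ReLU neural networks. \emph{IEEE Trans. Inform. Theory}, 69, 2023.
\bibitem{RV} M.~Rudelson and R.~Vershynin. Combinatorics of random processes and sections of convex bodies. \emph{Ann. of Math.}, 164, 2006.
\bibitem{Siegel} J.~W. Siegel. Optimal approximation of zonoids and uniform approximation by shallow neural networks. \emph{Constr. Approx.}, 2025. Cited as numbered in arXiv:2307.15285.
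\bibitem{SX23} J.~W. Siegel and J.~Xu. Characterization of the variation spaces corresponding to shallow neural networks. \emph{Constr. Approx.}, 57, 2023.
\bibitem{SX24} J.~W. Siegel and J.~Xu. Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks. \emph{Found. Comput. Math.}, 24, 2024.
\bibitem{Tao} T.~Tao. The Bochner--Riesz conjecture implies the restriction conjecture. \emph{Duke Math. J.}, 96, 1999.
\bibitem{VW} A.~W. van~der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{Voigtlaender} F.~Voigtlaender. $L^p$ sampling numbers for the Fourier-analytic Barron space. arXiv:2208.07605, 2022.
\bibitem{Wendland} H.~Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.
\end{thebibliography}

\end{document}
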